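\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,cite}
\newcommand{\mypara}[1]{{\smallskip\noindent\bf #1}\hspace{0.1in}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Short Proof of the Regret Bounds for No-Sensing Adversarial Multi-player Multi-armed Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the adversarial multi-player multi-armed bandits (MP-MAB) problem in which collisions cannot be sensed. Shi and Shen proved regret bounds whose exponent in the horizon $T$ depends on the \emph{attackability} of the adversary rather than on the number of players, even when the attackability is unknown. We give a short, self-contained proof of these bounds through a single algorithm, \emph{Query-and-Overwrite (QO)}. The leader follows the perturbed leader, and each follower overwrites one bit of her arm index whenever a randomly timed query returns a positive reward. No attackability estimate, acknowledgment or synchronization protocol is needed. Using a shared seed, as the attackability-unaware algorithms of Shi and Shen also do, QO has expected regret at most $10\lceil\log_2K\rceil M^{4/3}K^{1/3}T^{2/3}$ with $M$ players and $K$ arms, against every oblivious adversary. This implies both unaware bounds. A standard sampling argument then gives both attackability-aware bounds without a shared seed.
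\end{abstract}

\section{Introduction}\label{sec:intro}
In the decentralized MP-MAB problem, $M$ players repeatedly choose among $K$ arms, and players who choose the same arm earn nothing. The model describes devices that share radio channels without a controller \cite{survey}. It is hardest when the rewards are adversarial and there is \emph{no sensing}, so that a collision looks exactly like an arm with reward zero. Players can signal by colliding on purpose, but the adversary can imitate the signal.

Bubeck, Li, Peres and Sellke \cite{blps} obtained the first sublinear regret in this setting, with exponent $1-\frac1{2M}$. Shi and Shen \cite{ss} made the exponent independent of $M$ by letting it depend on the attackability, which measures how many zero rewards the adversary assigns. Their main results, Theorems 3 and 4 of \cite{ss}, hold when the players do not know the attackability. The proofs combine an escalating estimate of it, an error-detecting code, and an uplink--downlink exchange of random length. Gan \cite{gan} has since reached $\tilde O(\sqrt T)$ regret for all oblivious adversaries, with a considerably longer argument.

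This paper gives a much shorter route to the bounds of \cite{ss}. Both \cite{ss} and \cite{gan} take care that the players agree on the state of a protocol. We do not ask for such agreement. The leader keeps an assignment of arms, each follower keeps a possibly outdated copy of her own entry, and the leader never learns which copies are current. The analysis counts the wrong bits in these copies. A change of assignment creates at most $\lceil\log_2K\rceil$ wrong bits, and a wrong bit can cost reward only in time slots in which it also has a fixed chance of being repaired.

We prove the theorems of \cite{ss} as statements about achievable regret, in the same model and with their full dependence on $M$, $K$ and $T$. The algorithm that achieves them is different, and we do not reanalyze the A2C2 algorithms of \cite{ss}. Table~\ref{tab} compares the results.

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:problem} states the model and the bounds to be proved. Section~\ref{sec:alg} gives the algorithm and Section~\ref{sec:theory} its analysis. Sections~\ref{sec:dis} and~\ref{sec:conc} close the paper, and the Appendix contains the proofs of the lemmas and of the attackability-aware results.

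\begin{table*}[t]
\caption{Regret Bounds for No-Sensing Adversarial MP-MAB}\label{tab}
\centering
\begin{tabular}{|llll|}
\hline
\textbf{Reference}&\textbf{Attackability}&\textbf{Shared seed}&\textbf{Bound (logarithms omitted)}\\
\hline
\cite{blps}&arbitrary&no&$MK^{3/2}T^{1-1/(2M)}$\\
\cite[Theorem 1]{ss}&local, $\alpha$ known&no&$M^{4/3}K^{1/3}T^{(2+\alpha+\epsilon)/3}$\\
\cite[Theorem 2]{ss}&global, $\beta$ known&no&$M^{2}K^{2/3}T^{\max\{(1+\beta)/2,\,2/3\}}$\\
\cite[Theorem 3]{ss}&local, $\alpha$ unknown&yes&$M^{4/3}K^{1/3}T^{(5+\alpha+\epsilon)/6}$\\
\cite[Theorem 4]{ss}&global, $\beta$ unknown&yes&$M^{2}K^{1/3}T^{\max\{(2+\beta+\epsilon)/3,\,3/4\}}$\\
\cite{gan}&arbitrary&no&$M^{3/2}K^{1/2}T^{1/2}$\\
QO (Theorem~\ref{thm:main})&arbitrary&yes&$M^{4/3}K^{1/3}T^{2/3}$\\
\hline
\end{tabular}
\end{table*}

\section{Related Work}\label{sec:related}
\subsection{Overall Review}
\mypara{Collision-sensing MP-MAB.} Communication by forced collisions was introduced in \cite{sic}. A leader who does all the learning appears in \cite{alk} for adversarial rewards and in \cite{dpe} for stochastic rewards; the latter also updates the assignment by exchanging one arm for another. In \cite{blps}, a player switches rarely in order to limit communication. We use all of these ideas.

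\mypara{No-sensing MP-MAB.} A positive reward proves that no collision took place, whereas a zero reward proves nothing. This asymmetry is used in \cite{blps} to identify free arms and is treated as a Z-channel in \cite{ecsic,ss}.

\mypara{Single-player and sampling tools.} Our leader runs follow-the-perturbed-leader with one perturbation drawn at the start, and Lemmas~\ref{lem:swap} and~\ref{lem:lead} adapt the analysis of Kalai and Vempala \cite{kv}. Feeding this algorithm with estimates from separate exploration slots goes back to \cite{ak,mb}. Lemma~\ref{lem:seed} is Newman's argument \cite{newman}, which was applied to MP-MAB in \cite{blps,gan}.

\subsection{Comparison with \cite{ss} and \cite{gan}}
In \cite{ss}, code lengths and phase lengths depend on the current estimate of the attackability. The players must therefore raise the estimate together, and the analysis has to bound the probability that they fail to do so. Local and global attackability need separate algorithms and proofs. The parameters of QO never change, so none of these steps arises.

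The closest work is \cite{gan}, and two ideas used here are due to it. The first is a channel in which a random follower listens on a random arm while the sender blocks her unless a random check on the message is satisfied. Our queries are one-coordinate versions of those parity checks. The second is to charge the delay of a message only to slots in which some arm has positive reward.

The theorem of \cite{gan} is stronger than ours in its dependence on $T$ and needs no shared seed, and for large $T$ it also implies the bounds of \cite{ss}. Its proof takes more than fifty pages. Granting a shared seed removes its initialization stage, but there remain two-way messages with decoding errors, delivery confirmations, reconstruction of delayed scores, and a coupling to an idealized learner. Our contribution is to replace these by the overwrite rule and one drift inequality (Lemma~\ref{lem:sync}). This works because the state of our leader does not depend on the state of any follower.

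\section{Problem Formulation}\label{sec:problem}
\subsection{The no-sensing adversarial MP-MAB problem}
There are players $1,\dots,M$ and arms $0,\dots,K-1$, with $2\le M\le K$. Arm indices are read modulo $K$. Each player knows $M$, $K$, $T$ and her own index. Before the game, an oblivious adversary fixes losses $l_k(t)\in[0,1]$ for all arms $k$ and slots $t\le T$. We work with the rewards $g_t(k)=1-l_k(t)$, and write $f(S)=\sum_{k\in S}f(k)$ for any function $f$ on the arms.

In slot $t$ every player pulls an arm. A player alone on arm $k$ receives $g_t(k)$, and a player who collides receives $0$. She observes only what she receives. If $r_t$ is the total reward received in slot $t$, the regret is
\[
R(T)=\max_{|S|=M}\sum_{t=1}^Tg_t(S)-\sum_{t=1}^Tr_t .
\]
This is the regret of \cite{ss} written in terms of rewards, and $|R(T)|\le MT$.

\subsection{Attackabilities of the adversary}
The local attackability $W(T)$ is the length of the longest run of zero rewards on one arm. The global attackability $V(T)$ is the largest total number of zero rewards on one arm, so $W(T)\le V(T)$. Let $\alpha,\beta\in[0,1]$ and $\epsilon>0$. The local bounds below assume $W(T)=O(T^\alpha)$, and the global bounds assume $V(T)=O(T^\beta)$.

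If the players do not know $\alpha$ or $\beta$ but share a random seed, Theorems 3 and 4 of \cite{ss} give expected regret
\begin{align}
&O\big(M^{\frac43}K^{\frac13}(\log K)^{\frac13}\,T^{\frac{5+\alpha+\epsilon}{6}}\big),\label{eq:au}\\
&O\big(M^{2}K^{\frac13}(\log K)^{\frac13}\,T^{\max\{\frac{2+\beta+\epsilon}{3},\frac34\}}\big).\label{eq:bu}
\end{align}
If they know $\alpha$ or $\beta$, Theorems 1 and 2 of \cite{ss} give, without a shared seed,
\begin{align}
&O\big(M^{\frac43}K^{\frac13}(\log K)^{\frac23}\,T^{\frac{2+\alpha+\epsilon}{3}}\big),\label{eq:aa}\\
&O\big(M^{2}K^{\frac23}(\log K)^{\frac13}\,T^{\max\{\frac{1+\beta}{2},\frac23\}}\big).\label{eq:ba}
\end{align}
In \cite{ss} all four bounds are proved for sufficiently large $T$.

\section{Algorithm Outline}\label{sec:alg}
Player $1$ is the leader and the others are followers. Set
\[
L=\lceil\log_2K\rceil,\quad \delta=\Big(\frac{MK}{T}\Big)^{\frac13},\quad q=\frac{\delta}{MK},\quad \eta=\frac1{\delta T},
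\]
and note that $\eta/q=\delta$. If $10L\delta\ge1$, our bound will be trivial and the players stay on fixed arms. Assume from now on that $10L\delta<1$.

The shared seed provides independent variables $Z_0,\dots,Z_{K-1}$ and $X_1,\dots,X_T$. Each $Z_k$ is exponential with rate $\eta$. The \emph{label} $X_t$ takes each of the following values with probability $q$:
\begin{itemize}
\item an exploration label $(\star,c)$, for each arm $c$;
\item a query label $(m,i,v,c)$, for each follower $m$, bit position $1\le i\le L$, bit value $v\in\{0,1\}$ and arm $c$.
\end{itemize}
Otherwise $X_t=\emptyset$. There are at most $2MKL$ nonempty labels, and $2MKLq=2L\delta<1$, so this is a valid distribution.

\subsection{Exploration Slots}
When $X_t=(\star,c)$, the leader pulls $c$ and all followers pull $c+1$. The leader thus observes $g_t(c)$. She maintains the estimates and scores
\[
\hat g_t(k)=\frac{g_t(k)}{q}\one\{X_t=(\star,k)\},\quad G_t(k)=Z_k+\sum_{s<t}\hat g_s(k).
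\]
Let $S_t$ consist of the $M$ arms of highest score $G_t$, with ties broken by index. Each player $m$ has a \emph{target} $a_m\in S_t$, and distinct players have distinct targets. Initially the targets list $S_1$ in increasing order, which everyone can compute from the seed.

At most one score rises in a slot. Hence either $S_{t+1}=S_t$, or one arm enters and one leaves. We call the second case a \emph{swap}. In a swap, the entering arm replaces the leaving arm as a target, so only one player's target changes. The leader does not announce it.

\subsection{Communication Slots}
Follower $m$ stores an $L$-bit word $u_m$, initially the binary expansion of $a_m$. When $X_t=\emptyset$, the leader pulls $a_1$ and follower $m$ pulls the arm numbered $u_m$ modulo $K$.

The label $(m,i,v,c)$ asks whether bit $i$ of $a_m$ equals $v$. Follower $m$ pulls $c$ and the other followers pull $c+1$. The leader pulls $c+1$ if the answer is yes and $c$ if it is no. If follower $m$ receives a positive reward, she sets bit $i$ of $u_m$ to $v$. Therefore
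\begin{equation}\label{eq:query}
\text{she writes}\iff\text{bit $i$ of $a_m$ is $v$, and $g_t(c)>0$.}
\end{equation}
In particular, she never writes a wrong value. Algorithms~\ref{alg:l} and~\ref{alg:f} summarize QO.

\begin{algorithm}[t]
\small
\caption{QO: Leader}\label{alg:l}
\begin{algorithmic}[1]
\State $G\gets Z$; assign the $M$ highest-scoring arms as $a_1,\dots,a_M$
\For{$t=1,\dots,T$}
\If{$X_t=\emptyset$} pull $a_1$
\ElsIf{$X_t=(\star,c)$}
\State Pull $c$; $G(c)\gets G(c)+g_t(c)/q$
\State If $c$ enters the top $M$, it replaces the target that left
\ElsIf{$X_t=(m,i,v,c)$}
\State Pull $c+1$ if bit $i$ of $a_m$ is $v$, and $c$ otherwise
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\small
\caption{QO: Follower $m$}\label{alg:f}
\begin{algorithmic}[1]
\State $u_m\gets$ binary expansion of the initial target $a_m$
\For{$t=1,\dots,T$}
\If{$X_t=\emptyset$} pull $u_m \bmod K$
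\ElsIf{$X_t=(m,i,v,c)$ for her own index $m$}
\State Pull $c$; if the reward is positive, set bit $i$ of $u_m$ to $v$
\Else\ pull $c+1$, where $c$ is the arm in $X_t$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\section{Performance Analysis}\label{sec:theory}
\mypara{$\alpha/\beta$-unaware.} One estimate covers both kinds of attackability.

\begin{theorem}\label{thm:main}
For all $2\le M\le K$, all $T\ge1$ and every oblivious adversary, QO satisfies
\[
\E[R(T)]\le B:=\min\big\{MT,\;10L\,M^{\frac43}K^{\frac13}T^{\frac23}\big\}.
\]
\end{theorem}

\begin{corollary}[Theorems 3 and 4 of \cite{ss}]\label{cor:unaware}
Without knowing $\alpha$ or $\beta$, QO achieves \eqref{eq:au} and \eqref{eq:bu}, with absolute constants and for every $T$.
\end{corollary}

\mypara{$\alpha/\beta$-aware.} Knowledge of the attackability can take the place of the shared seed.

\begin{theorem}[Theorems 1 and 2 of \cite{ss}]\label{thm:aware}
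If the players know $\alpha$ (respectively $\beta$), a strategy without shared randomness achieves \eqref{eq:aa} (respectively \eqref{eq:ba}) for sufficiently large $T$.
\end{theorem}

\subsection{Proof: $\alpha/\beta$-unaware}
Split the regret as $R=R^{lead}+R^{comm}+R^{sync}$, where
\begin{align*}
R^{lead}&=\max_{|S|=M}\sum_tg_t(S)-\sum_tg_t(S_t),\\
R^{comm}&=\sum_{t:\,X_t\ne\emptyset}\big(g_t(S_t)-r_t\big),\\
R^{sync}&=\sum_{t:\,X_t=\emptyset}\big(g_t(S_t)-r_t\big).
\end{align*}
These are the regret of the leader's sets, the cost of exploration and queries, and the cost of outdated words. A slot has a nonempty label with probability at most $2L\delta$ and then costs at most $M$, so
\begin{equation}\label{eq:comm}
\E[R^{comm}]\le2L\delta MT .
\end{equation}
The other two terms are controlled by the number $N$ of swaps. The following lemmas are proved in Appendix~\ref{app:unaware}.

\begin{lemma}\label{lem:swap}
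$\E[N]\le2\eta MT$.
\end{lemma}

\begin{lemma}\label{lem:lead}
$\E[R^{lead}]\le 2LM/\eta+\E[N]/q$.
\end{lemma}

\begin{lemma}\label{lem:sync}
$\E[R^{sync}]\le 2L\,\E[N]/q$.
\end{lemma}

Since $1/\eta=\delta T$ and $\E[N]/q\le2\delta MT$, adding the three terms gives
\[
\E[R(T)]\le(2L+2+2L+4L)\,\delta MT\le10L\delta MT .
\]
Now $\delta MT=M^{4/3}K^{1/3}T^{2/3}$. When $10L\delta\ge1$ we have $B=MT$, which bounds the regret of any strategy. This proves Theorem~\ref{thm:main}.

For Corollary~\ref{cor:unaware}, note that $MT\le MK^{1/3}T^{2/3}$ when $T\le K$. Hence in all cases
\begin{equation}\label{eq:B}
B=O\big(M^{\frac43}K^{\frac13}T^{\frac23}\log(2\min\{K,T\})\big).
\end{equation}
The logarithm is $O(T^{1/12})$, so $B=O(M^{4/3}K^{1/3}T^{3/4})$. This is within both \eqref{eq:au} and \eqref{eq:bu}.\hfill$\square$

\subsection{Proof sketch: $\alpha/\beta$-aware}
The seed can be made very short.

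\begin{lemma}\label{lem:seed}
There is a list of $2^b$ deterministic strategies for the team, with $b=O(\log(KT))$, whose average regret is at most $B+2M$ on every reward sequence.
\end{lemma}

The leader picks an entry of the list privately and sends its $b$-bit index at the start of the game, using the repetition code of \cite{ss}. Appendix~\ref{app:aware} proves the lemma and Theorem~\ref{thm:aware} in full.

\section{Discussions}\label{sec:dis}
\mypara{The role of attackability.} An adversary who knows when the players communicate can block them by zeroing only those slots. The labels of QO are hidden from the adversary, who can stop all repairs in a slot only by zeroing every arm. Such a slot adds no regret.

\mypara{The shared seed.} By Lemma~\ref{lem:seed}, $O(\log(KT))$ shared bits suffice for Corollary~\ref{cor:unaware}. The list in that lemma is not explicit, so neither is the strategy of Theorem~\ref{thm:aware}, unlike the aware algorithms of \cite{ss}. QO itself is explicit.

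\mypara{The exponent.} The exponent $2/3$ is not optimal, by \cite{gan}. It comes from learning only in dedicated exploration slots, which is also what makes the leader independent of the followers.

\section{Conclusions}\label{sec:conc}
The attackability-unaware bounds of \cite{ss} follow from three short estimates: the leader swaps rarely, her sets have small regret, and each swap is cheap for the followers to learn. The aware bounds follow by shortening the seed and transmitting it once.

\appendix
\subsection{$\alpha/\beta$-unaware}\label{app:unaware}
The rewards are fixed throughout. The scores, targets and words at the start of slot $t$ are functions of $Z$ and $X_1,\dots,X_{t-1}$, so they are independent of $X_t$. Let $I_t$ indicate a swap in slot $t$, so that $N=\sum_tI_t$.

\mypara{Proof of Lemma~\ref{lem:swap}.}
If $M=K$ there are no swaps. Otherwise fix $t$ and $k$, and condition on $X_1,\dots,X_{t-1}$ and on all $Z_j$ with $j\ne k$. This determines a threshold $\theta$ such that $k\in S_t$ if $Z_k>\theta$ and $k\notin S_t$ if $Z_k<\theta$. A score rises by at most $1/q$ in a slot, so $k$ can enter in slot $t$ only if $X_t=(\star,k)$ and $\theta-1/q\le Z_k\le\theta$.

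Since $\Prb(Z_k\ge x)=\min\{1,e^{-\eta x}\}$, we have
\[
\Prb(Z_k\ge\theta-1/q)\le e^{\eta/q}\,\Prb(Z_k>\theta).
\]
Also $e^{\eta/q}-1\le2\eta/q$, because $\eta/q=\delta\le1$. The conditional probability that $k$ enters is therefore at most
\[
q\,(e^{\eta/q}-1)\,\Prb(Z_k>\theta)\le2\eta\,\Prb(Z_k>\theta).
\]
Removing the conditioning, $k$ enters in slot $t$ with probability at most $2\eta\,\Prb(k\in S_t)$. Sum over $k$, using $|S_t|=M$, and then over $t$.\hfill$\square$

\mypara{Proof of Lemma~\ref{lem:lead}.}
Let $\Phi_t=G_t(S_t)=\max_{|S|=M}G_t(S)$. As $\Phi_t\ge G_t(S_{t+1})$ and $\hat g_t$ has total mass at most $1/q$,
\[
\Phi_{t+1}-\Phi_t\le\hat g_t(S_{t+1})\le\hat g_t(S_t)+I_t/q .
\]
Let $S^*$ be a best set of $M$ arms in hindsight, which is not random. Since $Z_k\ge0$, summing over $t$ gives
\[
\sum_t\hat g_t(S^*)\le\Phi_{T+1}\le M\max_kZ_k+\sum_t\hat g_t(S_t)+\frac Nq .
\]
Take expectations. We have $\E[\hat g_t(S^*)]=g_t(S^*)$ and, as $X_t$ is independent of $S_t$, also $\E[\hat g_t(S_t)]=\E[g_t(S_t)]$. Finally, $\E[\max_kZ_k]=\eta^{-1}\sum_{j=1}^K1/j\le2L/\eta$.\hfill$\square$

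\mypara{Proof of Lemma~\ref{lem:sync}.}
Let $D_t$ be the number of \emph{wrong bits} at the start of slot $t$, that is, of pairs $(m,i)$ for which $u_m$ and $a_m$ differ in bit $i$. Let $c_t$ be an arm of largest reward in slot $t$, and let $g_t^*=g_t(c_t)$.

Suppose $X_t=\emptyset$. For each follower with a wrong bit, mark her target and the arm she pulls. At most $2D_t$ arms are marked. Every unmarked arm of $S_t$ is pulled by its owner and by nobody else. Thus $g_t(S_t)-r_t\le2g_t^*D_t$, and
\begin{equation}\label{eq:cost}
R^{sync}\le2\sum_tg_t^*D_t .
\end{equation}

By \eqref{eq:query}, queries create no wrong bits, and a swap creates at most $L$. If $g_t^*>0$, each wrong bit $(m,i)$ is repaired by the label $(m,i,v,c_t)$ in which $v$ is its correct value. These are $D_t$ distinct labels, each of probability $q$. Given the past, a repair therefore occurs with probability at least $qD_t\one\{g_t^*>0\}\ge q\,g_t^*D_t$, and
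\[
\E[D_{t+1}]\le\E[D_t]+L\,\E[I_t]-q\,g_t^*\,\E[D_t].
\]
Summing over $t$, with $D_1=0$ and $D_{T+1}\ge0$, gives $q\sum_tg_t^*\E[D_t]\le L\,\E[N]$. Combine this with \eqref{eq:cost}.\hfill$\square$

\subsection{$\alpha/\beta$-aware}\label{app:aware}
\mypara{Proof of Lemma~\ref{lem:seed}.}
We use Hoeffding's inequality \cite{hoeffding}: the average of $n$ independent variables with values in an interval of length $\lambda$ exceeds its mean by $s>0$ or more with probability at most $e^{-2ns^2/\lambda^2}$.

Let $b$ be the least integer with $n=2^b>2KT^3\ln(T+1)$, and draw $n$ independent copies of the seed $(Z,X)$. Each copy makes QO deterministic. On a fixed reward sequence, the $n$ regrets are independent, lie in $[-MT,MT]$, and have mean at most $B$. Their average exceeds $B+M$ with probability at most
\[
e^{-n/(2T^2)}<(T+1)^{-KT}.
\]
There are $(T+1)^{KT}$ reward sequences whose entries are multiples of $1/T$. Hence some choice of the $n$ seeds has average regret at most $B+M$ on all of them.

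Fix these seeds, and let the players round each observation down to a multiple of $1/T$. On an arbitrary sequence they then act exactly as on its rounded version. They earn at least as much as on the rounded version, while the best set earns at most $M$ more.\hfill$\square$

\mypara{Proof of Theorem~\ref{thm:aware}.}
Put $h=\lceil T^\alpha\ln T\rceil$ in the local case and $h=\lceil T^\beta\ln T\rceil$ in the global case. For large $T$ we have $h>W(T)$.

The leader draws a uniform index into the list of Lemma~\ref{lem:seed} and sends its $b$ bits to each follower in turn. Each bit takes $h$ slots, during which the recipient pulls arm $0$ and the other followers pull arm $1$. The leader pulls arm $0$ to send a one and arm $1$ to send a zero. Since $h>W(T)$, the recipient sees a positive reward exactly when the bit is zero.

The team then runs the selected strategy for the remaining slots. Lemma~\ref{lem:seed} applies to the remaining rewards, padded with zeros to length $T$. The transmission takes at most $Mbh$ slots, so
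\[
\E[R(T)]\le B+2M+\min\{MT,\,M^2bh\}.
\]
The logarithm in \eqref{eq:B} is both $O_\epsilon(T^{\epsilon/3})$ and $O(K^{1/3})$. Hence $B+2M$ is within both \eqref{eq:aa} and \eqref{eq:ba}.

For the last term, note that $b=O(\log K\log T)$. In the local case it is at most
\[
(MT)^{\frac23}(M^2bh)^{\frac13}=O\big(M^{\frac43}(\log K)^{\frac13}T^{\frac{2+\alpha}3}(\log T)^{\frac23}\big),
\]
which is within \eqref{eq:aa}. In the global case with $\beta<1$,
\[
M^2bh=O\big(M^2\log K\cdot T^\beta\log^2T\big)=O_\beta\big(M^2K^{\frac23}T^{\frac{1+\beta}2}\big),
\]
which is within \eqref{eq:ba}. If $\beta=1$, then $MT$ is within \eqref{eq:ba}.\hfill$\square$

\end{document}
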